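\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\rest}{\mathord{\restriction}}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{HOD, pseudo-grounds and the GCH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We build a model of $\ZFC$ in which $\GCH$ fails at every regular cardinal and which has two pseudo-grounds satisfying $\GCH$, one of them $\HOD$, with no common pseudo-ground. So Usuba's directedness theorem for grounds does not extend to pseudo-grounds. We also build a model in which $\HOD$ cannot be turned into a ground, while preserving $\omega_1$ and $\omega_2$, without making a new real ordinal definable. This answers a question of Aguilera, Bagaria, Goldberg and L\"ucke.
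\end{abstract}

\maketitle

\section{Introduction}

Answering a question of Sy Friedman, Golshani \cite{golshani} showed that $\GCH$ can hold in $\HOD$ while failing everywhere in $V$. Behind that question lies the problem of how close $V$ is to its canonical inner models. Two notions of closeness are now standard. An inner model of $\ZFC$ is a \emph{ground} if $V$ is a set generic extension of it. It is a \emph{pseudo-ground} \cite{fhr} if it has the $\delta$-cover and $\delta$-approximation properties of Hamkins \cite{hamkins} for some $\delta$. Every ground is a pseudo-ground. The wider notion is the one that arises in Woodin's theory: given an extendible cardinal, the $\HOD$ Hypothesis makes $\HOD$ a weak extender model \cite{wdr}, and hence a pseudo-ground.

Usuba \cite{usuba} proved that any set of grounds has a common ground. It is natural to ask whether pseudo-grounds are directed in the same way, and we know of no earlier answer. We show that they need not be, even when one of them is $\HOD$.

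Throughout the paper, $L$ denotes a countable transitive model of $\ZFC$, the axiom of constructibility, and ``there is no inaccessible cardinal''.

\begin{theorem}\label{main1}
There is a class generic extension $V$ of $L$, with an inner model $W$, such that:

$(1)$ $\GCH$ fails at every infinite regular cardinal of $V$,

$(2)$ $\HOD^V$ and $W$ satisfy $\ZFC+\GCH$ and have the same cofinalities as $V$,

$(3)$ $\HOD^V$ and $W$ have the $\omega_3$-cover and $\omega_3$-approximation properties in $V$,

$(4)$ no pseudo-ground of $V$ is contained in $\HOD^V\cap W$.
\end{theorem}

\begin{remark}
By $(2)$, $(3)$ and the uniqueness theorem of Hamkins and Laver \cite{laver}, $W$ is definable in $V$ from a parameter. In the usual way, the proofs in this paper give consistency results relative to $\ZFC$ alone.
\end{remark}

The proof starts from the observation that a pseudo-ground must contain every subset of a large regular cardinal whose proper initial segments are constructible. We add many such sets. We then arrange that each of two inner models can well-order them, while the intersection of the two cannot. The difficulty is that the universe contains both well-orderings, and comparing them threatens to produce a counterexample to approximation. We prevent this by building the two well-orderings over different Cohen reals.

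In the other direction, one may try to bring $\HOD$ close to $V$ by forcing. By Roguski \cite{roguski}, every model is the $\HOD$ of a class generic extension; see \cite{fhr} and \cite{golshani} for refinements. By Vop\v{e}nka's theorem, $\HOD$ is a ground exactly when every set is ordinal definable from parameters in one fixed set. Aguilera, Bagaria, Goldberg and L\"ucke \cite[\S7]{abgl} asked whether, given $\alpha$, one can always force every set to be ordinal definable from parameters in $V_{\alpha+\omega}$, while preserving $V_\alpha$ and the collection of its ordinal definable subsets. They proposed this as a way to force the $\HOD$ Hypothesis above an ultraexacting cardinal. The answer is negative, even if arbitrary outer models and parameters of any fixed rank are allowed.

\begin{theorem}\label{main2}
There is a class generic extension $V$ of $L$ such that:

$(1)$ $\HOD^V=L$,

$(2)$ if $V'$ is an outer model of $V$ with the same $\omega_1$ and $\omega_2$, and every set in $V'$ is ordinal definable from a parameter in some fixed set, then $\HOD^{V'}$ contains a nonconstructible real.

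In particular, the question above has a negative answer in $V$ for every $\alpha\geq\omega+2$.
\end{theorem}

These results fall short of the central problem of the area, Woodin's $\HOD$ Conjecture (see \cite{wdr}, and \cite{bls} for recent progress). Our models have no large cardinals, and we do not decide the question of \cite{abgl} about ultraexacting cardinals.

Section 2 collects facts about cover and approximation. Theorem \ref{main1} is proved in Section 3 and Theorem \ref{main2} in Section 4. Section 5 contains two strengthenings and some questions.

\section{Cover and approximation}

An \emph{outer model} is a larger transitive model of $\ZFC$ with the same ordinals. For forcing, symmetric extensions and Easton's theorem we follow \cite{jech}.

\begin{definition}
Let $M\subseteq M'$ be transitive models of $\ZFC$ with the same ordinals, and let $\delta$ be regular and uncountable in $M'$.

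$(1)$ $M$ has the \emph{$\delta$-cover property} in $M'$ if every set of ordinals in $M'$ of size less than $\delta$ is contained in some $b\in M$ with $|b|^M<\delta$.

$(2)$ $M$ has the \emph{$\delta$-approximation property} in $M'$ if it contains every set of ordinals $x\in M'$ such that $x\cap b\in M$ for all $b\in M$ with $|b|^M<\delta$.
\end{definition}

As $M$ satisfies choice, these properties extend from sets of ordinals to arbitrary subsets of $M$ in $M'$.

\begin{fact}[Hamkins \cite{hamkins}]\label{gap}
Suppose $\bP$ is atomless and has size at most $\delta$, and $\bP$ forces that every descending sequence in $\dot\bQ$ of length at most $\delta$ has a lower bound. Then the ground model has the $\delta^+$-cover and $\delta^+$-approximation properties in any extension by $\bP*\dot\bQ$.
\end{fact}

Since $L$ has no inaccessible cardinal, no outer model of $L$ satisfies ``$0^\sharp$ exists''. So Jensen's covering lemma gives the following.

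\begin{fact}\label{jensen}
In any outer model of $L$, every set of ordinals $x$ is contained in a constructible set of size at most $|x|+\aleph_1$. Consequently, if $\kappa\geq\omega_2$ in the outer model and $\kappa$ is regular in $L$, then $\cf(\kappa)=|\kappa|$ there.
\end{fact}

\begin{lemma}\label{mutual}
Suppose $M\subseteq M'$, $\bP\in M$, and $G$ is $\bP$-generic over $M'$. Then every set of ordinals in $M[G]\cap M'$ belongs to $M$.
\end{lemma}
\begin{proof}
If $\dot x\in M$ and $p\in G$ forces $\dot x=\check x$ over $M'$, then $x=\{\alpha: p\Vdash\check\alpha\in\dot x\}$, and this set is computed in $M$.
\end{proof}

\begin{lemma}\label{cohen}
Suppose $M$ is a ground of $M'$ with the $\omega_1$-cover and $\omega_1$-approximation properties, and $c$ is Cohen generic over $M'$. If $x\in M'[c]$ is a set of ordinals and $x\cap a\in M[c]$ for every countable $a\in M$, then $x\in M[c]$.
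\end{lemma}
\begin{proof}
Let $\dot x\in M'$ name $x$, and suppose it is forced to be a subset of the ordinal $\eta$. For a Cohen condition $s$, put
\[
X_s=\{(t,\alpha): t\leq s\text{ and }t\Vdash\check\alpha\in\dot x\}.
\]
For countable $a\subseteq\eta$ in $M$, call $s$ \emph{good for $a$} if $X_s\cap(2^{<\omega}\times a)\in M$. Some $s$ in the generic filter is good for $a$, since some such $s$ forces $\dot x\cap\check a$ to equal a name in $M$. Goodness passes to subsets of $a$ in $M$.

Working in $M'$, choose for each $s$ a set $a_s$ for which $s$ is not good, whenever there is one. Cover the union of these sets by a countable $a\in M$. A condition $s$ in the generic filter that is good for $a$ is then good for all countable sets. By approximation $X_s\in M$, and so $x\in M[c]$.
\end{proof}

We also use the following standard facts about classes. Suppose that a definable class $Z$ in a model of $\ZFC$ is the union of an increasing chain of inner models of $\ZF$, and that every rank initial segment of $Z$ belongs to $Z$. Then $Z$ is an inner model of $\ZF$. By reflection, $\ZF$ continues to hold in $Z$ when we add as a predicate any definable subclass of $Z$ whose rank initial segments belong to $Z$.

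\section{Pseudo-grounds need not be directed}

In this section we prove Theorem \ref{main1}. Subsections 3.1 and 3.2 define models $W^0,W^1\subseteq N$ of $\ZFC+\GCH$. Subsection 3.3 shows that both $W^i$ have the approximation property in $N$, and subsection 3.4 analyzes their intersection. In subsection 3.5 we force over $N$ to violate $\GCH$ and to make $W^0$ equal to $\HOD$. The proof is completed in subsection 3.6.

\subsection{The forcing notions}

In Section 3, $\kappa$ ranges over the infinite successor cardinals of $L$ unless we say otherwise. All products over $\kappa$ allow arbitrary sets as supports. They are Easton products, because $L$ has no inaccessible cardinal. A subscript $\lambda$ indicates restriction to the coordinates $\kappa\leq\lambda$.

\begin{definition}
$(1)$ $\bA(\kappa)$ is the set of constructible partial functions from $\kappa\times\kappa$ to $2$ of size less than $\kappa$, ordered by reverse inclusion. Let $\bA=\prod_\kappa\bA(\kappa)$, computed in $L$.

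$(2)$ For a Cohen real $c$ over $L$, let $\bQ^c(\kappa)$ be the set of pairs $(\beta,s)\in L[c]$ with $\beta<\kappa$, $s\subseteq\beta\times\kappa$ and $|s|<\kappa$. Put $(\beta',s')\leq(\beta,s)$ if $\beta'\geq\beta$ and $s'\cap(\beta\times\kappa)=s$. We call $\beta$ the \emph{length} of $(\beta,s)$. Let $\bQ^c=\prod_\kappa\bQ^c(\kappa)$, computed in $L[c]$.

$(3)$ $\bT(\kappa)\in L$ is the term forcing of nice Cohen names for conditions in $\bQ^{\dot c}(\kappa)$, where $\tau'\leq\tau$ means that this is forced by the trivial condition. Let $\bT=\prod_\kappa\bT(\kappa)$, computed in $L$.
\end{definition}

Both $\bA(\kappa)$ and $\bT(\kappa)$ are ${<}\kappa$-closed and have size $\kappa$ in $L$. In $L[c]$, evaluation of names is a projection from $\bT$ onto $\bQ^c$. Indeed, suppose $q\leq\tau^c$. Choose a name $\dot q$ for $q$ and a condition in the Cohen filter forcing $\dot q\leq\tau$. The name that equals $\dot q$ below this condition and $\tau$ elsewhere gives an extension of $\tau$ with value $q$.

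Let $c_0\times c_1\times H\times t_0\times t_1$ be generic over $L$ for
\[
\Add(\omega,1)\times\Add(\omega,1)\times\bA\times\bT\times\bT,
\]
and let $U^+$ be the extension. By Easton's analysis, $U^+$ satisfies $\ZFC+\GCH$ with the generic as a predicate, and has the same cofinalities as $L$. Moreover, for regular $\lambda$, every $\lambda$-sequence of ordinals in $U^+$ is added by the Cohen reals together with the coordinates $\kappa\leq\lambda$. Every model of $\ZFC$ between $L$ and $U^+$ therefore satisfies $\GCH$ and has the same cofinalities as $L$.

Write $\bQ^i$ for $\bQ^{c_i}$, and let $G^i\subseteq\bQ^i$ be the filter obtained by evaluating $t_i$ with $c_i$. Then $G=H\times G^0\times G^1$ is generic over $L[c_0,c_1]$ for $\bP=\bA\times\bQ^0\times\bQ^1$. Put
\[
U_\lambda=L[c_0,c_1][G_\lambda],\qquad U^i_\lambda=L[c_i][H_\lambda\times G^i_\lambda],
\]
and let $U$ and $U^i$ be the unions over all $\lambda$. Note that $U^i_\omega=L[c_i]$.

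\begin{lemma}\label{local}
If $\lambda$ is regular, then every $\lambda$-sequence of ordinals in $U$ belongs to $U_\lambda$, and every one in $U^i$ belongs to $U^i_\lambda$. Hence $U$ and $U^i$ satisfy $\ZFC$ with their generics as predicates.
\end{lemma}
\begin{proof}
Such a sequence in $U$ belongs to $L[c_0,c_1][H_\lambda\times(t_0)_\lambda\times(t_1)_\lambda]$. The part of $G$ above $\lambda$ is generic over this model, so Lemma \ref{mutual} puts the sequence in $U_\lambda$. For $U^i$, argue in the same way inside $L[c_i][H\times t_i]$. It follows that each rank initial segment of $U$ or $U^i$ is that of a single set stage.
\end{proof}

We name the generic objects as follows. For $\alpha<\kappa$, let
\[
a^\kappa_\alpha=\{\gamma<\kappa:\exists p\in H\ \ p(\kappa)(\alpha,\gamma)=1\}.
\]
By genericity, $a^\kappa_\alpha\cap\beta\in L$ for every $\beta<\kappa$. Let $\sigma_i(\kappa)\subseteq\kappa\times\kappa$ be the union of the sets $s$ occurring at coordinate $\kappa$ in $G^i$.

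\subsection{The models $W^0$, $W^1$ and $N$}

Let $\Gamma$ consist of the functions $g\in L$ with set support such that $g(\kappa)\subseteq\kappa\times\kappa$ and $|g(\kappa)|<\kappa$. It is an abelian group under coordinatewise symmetric difference. An element $g$ acts on $\bA(\kappa)$ by flipping the values of a condition at the points of $g(\kappa)$. It acts on $\bQ^i(\kappa)$ by
\begin{equation}\label{action}
(\beta,s)\longmapsto\bigl(\beta,\ s\mathbin{\triangle}(g(\kappa)\cap(\beta\times\kappa))\bigr).
\end{equation}
So $\Gamma$ acts by automorphisms on $\bP$, on each of its factors, and on their names.

A \emph{bound} is a function $f\in L$ with set support such that $f(\kappa)<\kappa$ for all $\kappa$. Put
\[
\Gamma_f=\{g\in\Gamma:\forall\kappa\ \ g(\kappa)\cap(f(\kappa)\times\kappa)=\emptyset\}.
\]
These subgroups generate a normal filter. A name is \emph{symmetric} if it is fixed by some $\Gamma_f$. Every condition is also fixed by some $\Gamma_f$. For $\bQ^i$, this holds because the length function of a condition lies in $L[c_i]$, and so is dominated by a bound.

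\begin{definition}
$W^i_\lambda$ is the symmetric extension of $L[c_i]$ by $\bA_\lambda\times\bQ^i_\lambda$, and $N_\lambda$ is the symmetric extension of $L[c_0,c_1]$ by $\bP_\lambda$. Let $W^i=\bigcup_\lambda W^i_\lambda$ and $N=\bigcup_\lambda N_\lambda$.
\end{definition}

Thus $W^i\subseteq U^i\cap N$ and $N\subseteq U$.

\begin{lemma}\label{descent}
Let $(M',\bP')$ be one of the pairs
\[
(L,\bA_\lambda),\qquad (L[c_i],\bA_\lambda\times\bQ^i_\lambda),\qquad (L[c_0,c_1],\bP_\lambda),
\]
and let $G'$ be the corresponding part of $G$. Then every set of ordinals $x\in N\cap M'[G']$ has a hereditarily symmetric $\bP'$-name in $M'$.
\end{lemma}
\begin{proof}
Let $\dot x$ be a symmetric $\bP_\theta$-name for $x$, with $\theta\geq\lambda$, and write $\bP_\theta=\bP'\times\bP''$. Let $\dot y\in M'$ be a $\bP'$-name for $x$, and let $(p',p'')\in G$ force $\dot x=\dot y$ over $L[c_0,c_1]$. Choose $f$ so that $\Gamma_f$ fixes $\dot x$, $p'$ and $p''$. For $q\leq p'$,
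\[
q\Vdash_{\bP'}\check\alpha\in\dot y\iff(q,p'')\Vdash_{\bP_\theta}\check\alpha\in\dot x.
\]
The left side is computed in $M'$, and the right side is invariant under $\Gamma_f$. So $\{(q,\check\alpha):q\leq p',\ q\Vdash\check\alpha\in\dot y\}$ is the required name.
\end{proof}

\begin{lemma}\label{choice}
$W^0$, $W^1$ and $N$ are models of $\ZFC+\GCH$ with the same cofinalities as $L$. Moreover, there is a class $A\subseteq\Ord$, definable in $U^0$ from $c_0$ and $H\times G^0$, such that:

$(1)$ $A\cap\eta\in W^0$ for every ordinal $\eta$,

$(2)$ every set of ordinals in $W^0$ has the form $\{\alpha:\langle\xi,\alpha\rangle\in A\}$ for some $\xi$, where $\langle\cdot,\cdot\rangle$ is G\"odel pairing.
\end{lemma}
\begin{proof}
We begin with $W^0$. For a bound $f$, write
\[
\sigma_0\rest f=\{(\kappa,\alpha,\gamma):\alpha<f(\kappa),\ (\alpha,\gamma)\in\sigma_0(\kappa)\},
\]
and define $g\rest f$ in the same way for $g\in\Gamma$. By genericity, some condition in $G^0$ has length at least $f(\kappa)$ at every $\kappa$. Therefore $\sigma_0\rest f\in L[c_0]$. The canonical name $\dot\sigma_0\rest f$ is fixed by $\Gamma_f$, and $g(\dot\sigma_0\rest f)$ has value $(\sigma_0\rest f)\mathbin{\triangle}(g\rest f)$.

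For each hereditarily symmetric name $\dot y\in L[c_0]$ for an element of $W^0$, let $f_{\dot y}$ be the $<_L$-least bound whose subgroup fixes $\dot y$. For $g\in\Gamma$, define
\[
F\bigl(\dot y,\ (\sigma_0\rest f_{\dot y})\mathbin{\triangle}(g\rest f_{\dot y})\bigr)=(g\dot y)^G.
\]
If $g$ and $g'$ give the same argument, then $g\mathbin{\triangle}g'\in\Gamma_{f_{\dot y}}$, and so $g\dot y=g'\dot y$. Hence $F$ is a function from a subclass of $L[c_0]$ onto $W^0$.

Let $Y\in L[c_0]$ be a set of such names. The part of $F$ with first argument in $Y$ is named by the collection of canonical names for the triples
\[
\bigl\langle(\dot y)^\vee,\ g(\dot\sigma_0\rest f_{\dot y}),\ g\dot y\bigr\rangle\qquad(\dot y\in Y,\ g\in\Gamma).
\]
Only a set of coordinates matters here, and the collection is invariant under $\Gamma$. So this part of $F$ belongs to $W^0$. Since $L[c_0]$ satisfies choice, every set in $W^0$ can be well-ordered in some $W^0_\theta$.

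Consequently, if $\lambda$ is regular, then every set in $W^0$ of hereditary size at most $\lambda$ is coded by a subset of $\lambda$ in $W^0$. By Lemmas \ref{local} and \ref{descent} this code lies in $W^0_\lambda$, and so does the set. Thus every rank initial segment of $W^0$ belongs to $W^0$, and $W^0\models\ZFC$.

The argument for $W^1$ is symmetric. For $N$, use names in $L[c_0,c_1]$ together with $\sigma_0$. All three models lie between $L$ and $U^+$, which gives $\GCH$ and the preservation of cofinalities.

Finally, let $\langle w_\xi:\xi\in\Ord\rangle$ be the canonical enumeration of $L[c_0]$, and put
\[
A=\{\langle\xi,\alpha\rangle:w_\xi\in\dom F\text{ and }\alpha\in F(w_\xi)\cap\Ord\}.\qedhere
\]
\end{proof}

\subsection{The approximation property}

\begin{lemma}\label{approx}
Let $i<2$, and let $x\in N$ be a set of ordinals such that $x\cap a\in W^i$ for every countable $a\in L$. Then $x\in W^i$.
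\end{lemma}
\begin{proof}
By symmetry we may take $i=0$. Fix $\lambda$ with $x\in N_\lambda$, and put
\[
M=L[H_\lambda\times(t_0)_\lambda],\qquad M'=M[c_1][G^1_\lambda].
\]
The model $M$ is a $\sigma$-closed extension of $L$. By Easton's lemma, every $\omega$-sequence of ordinals in $M[c_1]$ lies in $L[c_1]$. So $\bQ^1_\lambda$, which is $\sigma$-closed in $L[c_1]$, remains $\sigma$-closed in $M[c_1]$. By Fact \ref{gap}, $M$ has the $\omega_1$-cover and $\omega_1$-approximation properties in $M'$.

The real $c_0$ is Cohen generic over $M'$, and $x\in U_\lambda\subseteq M'[c_0]$. If $a\in M$ is a countable set of ordinals, then $a\in L$. By hypothesis and Lemma \ref{local},
\[
x\cap a\in U^0_\omega=L[c_0]\subseteq M[c_0].
\]
Lemma \ref{cohen} now gives $x\in M[c_0]$.

On the other hand, $x\in U^0_\lambda[c_1*G^1_\lambda]$, where $U^0_\lambda\subseteq M[c_0]$ and $c_1*G^1_\lambda$ is generic over $M[c_0]$. By Lemma \ref{mutual}, $x\in U^0_\lambda$. Since $x\in N$, Lemma \ref{descent} gives $x\in W^0$.
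\end{proof}

\subsection{The intersection of $W^0$ and $W^1$}

\begin{lemma}\label{intersection}
Let $\kappa$ be a successor cardinal. No transitive model of $\ZFC$ contained in $W^0\cap W^1$ contains all the sets $a^\kappa_\alpha$, $\alpha<\kappa$.
\end{lemma}
\begin{proof}
Suppose $Z$ is such a model. Since $Z$ can enumerate its power set of $\kappa$, there are an ordinal $\eta$ and a set $z\subseteq\eta\times\kappa$ in $Z$ such that every $a^\kappa_\alpha$ occurs as a row $z_\xi=\{\gamma:(\xi,\gamma)\in z\}$.

Choose $\lambda\geq\kappa$ with $z\in U^0_\lambda\cap U^1_\lambda$. The filters $c_0*G^0_\lambda$ and $c_1*G^1_\lambda$ are mutually generic over $L[H_\lambda]$. So $z\in L[H_\lambda]$ by Lemma \ref{mutual}. By Lemma \ref{descent}, $z$ has an $\bA_\lambda$-name $\dot z\in L$ that is fixed by some $\Gamma_f$.

Put $\alpha=f(\kappa)$. Choose $\xi$ and $p\in H_\lambda$ with $p\Vdash\dot z_\xi=\dot a^\kappa_\alpha$, and choose $\gamma<\kappa$ with $(\alpha,\gamma)\notin\dom p(\kappa)$. Let $g\in\Gamma$ satisfy $g(\kappa)=\{(\alpha,\gamma)\}$ and be empty elsewhere. Then $g\in\Gamma_f$ and $gp=p$, so
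\[
p\Vdash\dot a^\kappa_\alpha=\dot z_\xi=g\dot a^\kappa_\alpha.
\]
But $\dot a^\kappa_\alpha$ and $g\dot a^\kappa_\alpha$ are forced to differ at $\gamma$, a contradiction.
\end{proof}

\subsection{Making $W^0$ equal to $\HOD$}

We first show that $N$ defines no sets of ordinals outside $W^0$.

\begin{lemma}\label{definable}
Every set of ordinals definable in $(N,\in,A)$ from ordinal parameters belongs to $W^0$.
\end{lemma}
\begin{proof}
Let $x=\{\alpha:(N,\in,A)\models\varphi(\alpha)\}$, where $\varphi$ has ordinal parameters. Consider $\bP$ as a class forcing over $L[c_0,c_1]$. In its forcing language, $N$ is described as the class of values of hereditarily symmetric names. The class $A$ is described using only $c_0$ and the generic for $\bA\times\bQ^0$.

Let $h\in L[c_1]$ be a function with set support such that $h(\kappa)\subseteq\kappa\times\kappa$ and $|h(\kappa)|<\kappa$. Formula \eqref{action}, with $h$ in place of $g$, defines an automorphism of $\bQ^1$. Extend it to $\bP$ by the identity on $\bA\times\bQ^0$. It commutes with $\Gamma$, so it preserves the descriptions of both $N$ and $A$.

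Any two conditions in $\bQ^1$ can be extended to have the same lengths, and one of these automorphisms then maps the first extension to the second. Therefore
\[
\alpha\in x\iff\exists p\in H\times G^0\ \ (p,1)\Vdash\text{``}(N,\in,A)\models\varphi(\alpha)\text{''}.
\]
The forcing relation on the right is definable in $L[c_0,c_1]$ from $c_0$, $c_1$ and ordinals. It is unchanged by finite modifications of $c_1$, because these do not change $\bQ^1$. By the homogeneity of Cohen forcing, it is definable in $L[c_0]$. So $x\in U^0$ by Lemma \ref{local}. Also $x\in N$, and Lemma \ref{descent} gives $x\in W^0$.
\end{proof}

The infinite regular cardinals of $N$ are $\omega$ and the successor cardinals. Define an Easton function $\pi$ by $\pi(\omega)=\aleph_2$ and
\[
\pi(\aleph_{\alpha+1})=
\begin{cases}
\aleph_{\alpha+4}&\text{if }\alpha\in A,\\
\aleph_{\alpha+3}&\text{if }\alpha\notin A.
\end{cases}
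\]
Force over $(N,\in,A)$ to add a Cohen real $d$. Then force with the Easton product of the posets $\Add(\mu,\pi(\mu))$ for regular $\mu$, computed in $N[d]$. Call the resulting model $V$. By Easton's theorem, $V$ satisfies $\ZFC$, has the same cofinalities as $L$, and satisfies $2^\mu=\pi(\mu)$ for all infinite regular $\mu$.

\begin{lemma}\label{hod}
$\HOD^V=W^0$.
\end{lemma}
\begin{proof}
The class $A$ is definable from the continuum function of $V$. So every set of ordinals in $W^0$ is ordinal definable in $V$, by Lemma \ref{choice}(2).

Conversely, the forcing that produces $V$ is definable in $(N,\in,A)$. It is weakly homogeneous, since both steps are and the second step is unaffected by finite modifications of $d$. Thus every ordinal definable set of ordinals in $V$ is definable in $(N,\in,A)$ from ordinals, and so belongs to $W^0$ by Lemma \ref{definable}. Two transitive models of $\ZFC$ with the same sets of ordinals are equal.
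\end{proof}

\subsection{Completing the proof of Theorem \ref{main1}}

Let $W=W^1$. Clause $(1)$ holds by the choice of $\pi$. Clause $(2)$ follows from Lemmas \ref{choice} and \ref{hod}.

For $(3)$, the $\omega_3$-cover property follows from Fact \ref{jensen}. Suppose $x\in V$ is a set of ordinals and $x\cap b\in W^i$ for all $b\in W^i$ of size at most $\aleph_2$. By Fact \ref{jensen}, if $Z$ is any model of $\ZFC$ between $W^i$ and $V$, then $x\cap b\in Z$ for all $b\in Z$ of size at most $\aleph_2$.

We have $x\in N[d][E][e]$, where $E$ is generic for a set-sized part of the Easton product above $\omega$, and $e$ is generic for $\Add(\omega,\aleph_2)$. By Fact \ref{gap} with $\delta=\aleph_2$ and trivial second step, $x\in N[d][E]$. The forcing that adds $E$ is $\sigma$-closed in $N[d]$, so Fact \ref{gap} with $\delta=\omega$ gives $x\in N$. Now $x\in W^i$ by Lemma \ref{approx}.

For $(4)$, suppose that $Z\subseteq W^0\cap W^1$ is an inner model of $\ZFC$ with the $\delta$-approximation property in $V$. Fix a successor cardinal $\kappa\geq\delta$. If $b\in Z$ has size less than $\delta$, then $b\cap\kappa\subseteq\beta$ for some $\beta<\kappa$. Since $a^\kappa_\alpha\cap\beta\in L\subseteq Z$, we get $a^\kappa_\alpha\cap b\in Z$. By approximation, $a^\kappa_\alpha\in Z$ for every $\alpha<\kappa$. This contradicts Lemma \ref{intersection}. \hfill$\Box$

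\section{Making $\HOD$ a ground can change its reals}

In this section we prove Theorem \ref{main2}. We add clubs, in arbitrarily large ordinals, that have no infinite constructible subset. When $\HOD$ is a ground, it contains a subclub of one of them, and this yields a nonconstructible real. Clubs in $\omega_1$ with no infinite subset in the ground model are familiar from Baumgartner's forcing with finite conditions. We need such clubs at a proper class of ordinals, added by a homogeneous forcing.

\begin{definition}
A set of ordinals is \emph{immune} if it has no infinite constructible subset.
\end{definition}

Finite sets and subsets of immune sets are immune. If $X$ and $Y$ are immune and every element of $X$ is below every element of $Y$, then $X\cup Y$ is immune.

\subsection{The iteration}

In $L$, define an iteration $\langle\bR_\xi:\xi\in\Ord\rangle$, with inverse limits at all limit stages, together with cardinals $\kappa_\xi$.
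\begin{itemize}
\item $\kappa_0=\omega$, and stage $0$ adds a Cohen subset $K_0$ of $\omega$.
\item $\kappa_1=\omega_1$. For $\xi\geq2$, $\kappa_\xi$ is the least successor cardinal of $L$ above $|\bR_\xi|$ and above all earlier $\kappa_\eta$.
\item For $\xi\geq1$, stage $\xi$ forces with the closed, bounded, immune subsets of $\kappa_\xi$ in the extension by $\bR_\xi$, ordered by end-extension.
\end{itemize}
Let $\bR$ be the direct limit, let $G$ be $\bR$-generic over $L$, and put $V=L[G]$. For $\xi\geq1$, the poset $\bR_\xi$ is $\kappa_\xi$-c.c.

Let $K_\xi$ be the set added at stage $\xi$, and let $\varepsilon_\xi$ be its order type. Each $K_\xi$ is closed and unbounded in $\kappa_\xi$, and it is immune. For $\xi=0$ this follows from genericity. For $\xi\geq1$, the first $\omega$ elements of an infinite constructible subset of $K_\xi$ would be bounded in $\kappa_\xi$, and so would lie in a condition.

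The next lemma adapts the usual argument for shooting clubs (see \cite{as}). The additional idea is to move only at times that belong to an immune club added earlier.

\begin{lemma}\label{distributive}
In $L[G_{\xi+1}]$, the intersection of any definable sequence of $\varepsilon_\xi$ many dense open subclasses of $\bR/G_{\xi+1}$ is dense.
\end{lemma}
\begin{proof}
Write $\lambda=\kappa_\xi$ and $K=K_\xi$. Index the dense open classes as $\langle D_i:i\in K\rangle$, and let $p$ be a condition in the quotient. Fix $\bR_{\xi+1}$-names for $p$ and for the parameters defining the classes.

By recursion on $i\leq\lambda$, we define \emph{in $L$} an ordinal $\theta_i$, a function $\gamma_i$ on the interval $(\xi,\theta_i)$ with $\gamma_i(\eta)<\kappa_\eta$, and an $\bR_{\xi+1}$-name for a condition $p_i$ in the quotient. The conditions will decrease. The support of $p_i$ will be contained in $\theta_i$, and $p_i(\eta)$ will be forced to be a subset of $\gamma_i(\eta)+1$.

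\emph{Initial step.} Put $p_0=p$. Suitable $\theta_0$ and $\gamma_0$ exist in $L$, because $\bR_{\xi+1}$ is a set and each $\bR_\eta$ is $\kappa_\eta$-c.c.

\emph{Successor steps.} If $i\notin K$, put $p_{i+1}=p_i$. If $i\in K$, first add the point $\gamma_i(\eta)$ to $p_i(\eta)$ for every $\eta\in(\xi,\theta_i)$. Then extend the result to some $p_{i+1}\in D_i$. This defines a name for $p_{i+1}$. As before, choose $\theta_{i+1}>\theta_i$ and $\gamma_{i+1}$ in $L$ so that the support of $p_{i+1}$ is forced to lie in $\theta_{i+1}$, each $p_{i+1}(\eta)$ is forced to be a subset of $\gamma_{i+1}(\eta)$, and $\gamma_{i+1}(\eta)>\gamma_i(\eta)$ for $\eta\in(\xi,\theta_i)$.

\emph{Limit steps.} Put $\theta_i=\sup_{j<i}\theta_j$ and $\gamma_i(\eta)=\sup_{j<i}\gamma_j(\eta)$, taking the second supremum over those $j$ for which $\gamma_j(\eta)$ is defined. Then $\gamma_i(\eta)<\kappa_\eta$, since $\kappa_\eta>\lambda$ is regular in $L$. If $K\cap i$ is bounded in $i$, the conditions $p_j$ are eventually constant, and we let $p_i$ be their final value. Otherwise let $p_i(\eta)$ name
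\[
\bigcup_{j<i}p_j(\eta)\ \cup\ \{\gamma_i(\eta)\}.
\]

We check by induction on $\eta$ that this last clause defines a condition below all the $p_j$. Work in an extension by a generic containing $p_i\rest\eta$. The sets $p_j(\eta)$ end-extend one another. Their union is cofinal in $\gamma_i(\eta)$, because it contains $\gamma_j(\eta)$ for all sufficiently large $j\in K\cap i$. So the displayed set is closed and bounded.

It remains to prove that the set is immune. Let $j_0$ be least with $\eta<\theta_{j_0}$. For $j_0\leq j<i$, put
\[
I_j=[\gamma_j(\eta),\gamma_{j+1}(\eta)).
\]
The sequence of these intervals belongs to $L$, and they partition $[\gamma_{j_0}(\eta),\gamma_i(\eta))$. A successor step from $j\geq j_0$ adds points only if $j\in K$, and it adds them only inside $I_j$. A limit step $j<i$ adds a point only if $j$ is a limit point of $K$, so that $j\in K$, and this point also lies in $I_j$. Consequently:
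\begin{enumerate}
\item[(a)] the union meets $I_j$ only when $j\in K$,
\item[(b)] for $j\geq j_0$, the part of the union below $\gamma_j(\eta)$ is contained in $p_j(\eta)$.
\end{enumerate}

Suppose that $b\in L$ is an infinite subset of the union. By (b) and the immunity of $p_j(\eta)$, the set $b\cap\gamma_j(\eta)$ is finite whenever $j_0\leq j<i$. So $\{j:b\cap I_j\neq\emptyset\}$ is infinite. This set is constructible, and by (a) it is contained in $K$. This contradicts the immunity of $K$.

Thus the recursion continues up to $\lambda$, and $p_\lambda\leq p$ belongs to every $D_i$.
\end{proof}

\begin{lemma}\label{preserve}
$V$ satisfies $\ZFC+\mathrm{CH}$ and has the same $\omega_1$ and $\omega_2$ as $L$.
\end{lemma}
\begin{proof}
By Lemma \ref{distributive}, the stages after $\xi$ add no $\varepsilon_\xi$-sequences of ordinals. If $\eta>\xi$, then $\kappa_\eta$ is regular in $L[G_{\xi+1}]$ and $K_\eta$ is cofinal in it. So $\varepsilon_\eta>\varepsilon_\xi$, and it follows that $\varepsilon_\xi\geq\xi$ for all $\xi$.

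Hence, for every cardinal $\mu$, the forcing $\bR$ factors as a set forcing followed by a class forcing for which any definable $\mu$-sequence of dense open classes has dense intersection. Such a forcing satisfies the forcing theorem and preserves $\ZFC$ \cite[Chapter 2]{friedman}.

All $\omega$-sequences of ordinals in $V$ lie in $L[K_0]$. So $\omega_1$ is preserved, $\mathrm{CH}$ holds, and $\varepsilon_1=\omega_1$. All $\omega_1$-sequences of ordinals therefore lie in $L[G_2]$. Since $\bR_2$ has a dense subset of size $\aleph_1$, the cardinal $\omega_2$ is preserved.
\end{proof}

\subsection{Homogeneity}

The following argument is the standard one for iterations of homogeneous forcings; compare \cite{df}.

\begin{lemma}\label{homogeneous}
$\HOD^V=L$.
\end{lemma}
\begin{proof}
Let $p,q\in\bR_\theta$. Using the chain conditions, extend both so that their Cohen parts have the same length and, for $0<\eta<\theta$, both $p(\eta)$ and $q(\eta)$ are forced to have the same maximum, an ordinal fixed in $L$.

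We define by recursion coherent isomorphisms between the cones of $\bR_\eta$ below $p\rest\eta$ and below $q\rest\eta$. At stage $0$, replace the initial segment $p(0)$ by $q(0)$. Suppose the isomorphism for $\eta$ has been defined, and let $G_\eta$ and $G'_\eta$ be corresponding generic filters. Then $L[G_\eta]=L[G'_\eta]$, so the two filters determine the same poset at stage $\eta$. In this model, the map
\[
r\longmapsto q(\eta)^{G'_\eta}\cup\bigl(r\setminus p(\eta)^{G_\eta}\bigr)
\]
is an isomorphism between the cones below $p(\eta)^{G_\eta}$ and $q(\eta)^{G'_\eta}$. It preserves immunity because the two initial segments have the same maximum. A name for this map extends the isomorphism to $\eta+1$. At limit stages, act coordinatewise. For $\eta\geq\theta$, the displayed map is the identity.

So any two conditions belong to generic filters that give the same extension. Every statement about $(V,\in)$ with ordinal parameters is therefore decided by the trivial condition, and every ordinal definable set of ordinals in $V$ is constructible.
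\end{proof}

\subsection{Completing the proof of Theorem \ref{main2}}

\begin{lemma}\label{real}
Let $V'$ be an outer model of $V$ with the same $\omega_1$ and $\omega_2$. If an inner model $Z$ of $V'$ contains an infinite subset of some $K_\xi$, then $Z$ contains a nonconstructible real.
\end{lemma}
\begin{proof}
Let $s\in Z$ be a subset of $K_\xi$ of order type $\omega$. Then $s\notin L$. By Fact \ref{jensen}, $s$ is contained in a constructible set of size at most $\aleph_1$ in $V'$. Since $\omega_2^{V'}=\omega_2^L$, this set has size at most $\aleph_1$ in $L$. Since $\omega_1^{V'}=\omega_1^L$, it follows that $s$ is contained in the range of an injection $e:\omega\to\Ord$ with $e\in L$. The real $e^{-1}[s]$ belongs to $Z$ and is not constructible.
\end{proof}

Clause $(1)$ of the theorem is Lemma \ref{homogeneous}. For $(2)$, work in $V'$, and suppose every set is ordinal definable from a parameter in $V'_\beta$. By Fact \ref{jensen}, we can choose $\xi$ with
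\[
\cf(\kappa_\xi)>|V'_\beta|+\aleph_1.
\]
There are an ordinal definable function $\tau$ with domain $V'_\beta$ and a parameter $y\in V'_\beta$ such that $\tau(y)=K_\xi$. Put
\[
K^*=\bigcap\{\tau(y'):y'\in V'_\beta\text{ and }\tau(y')\text{ is a club in }\kappa_\xi\}.
\]
By the choice of $\xi$, the set $K^*$ is a club in $\kappa_\xi$. It is ordinal definable, and it is contained in $K_\xi$. Lemma \ref{real}, applied to $Z=\HOD^{V'}$, gives a nonconstructible real in $\HOD^{V'}$.

Finally, suppose that $\alpha\geq\omega+2$ and $V'_\alpha=V_\alpha$. Then $V$ and $V'$ have the same reals and the same well-orderings of sets of reals. Since $V\models\mathrm{CH}$, they have the same $\omega_1$ and $\omega_2$. If every set in $V'$ is ordinal definable from parameters in $V'_{\alpha+\omega}$, then the real found above is a subset of $V_\alpha$ that is ordinal definable in $V'$. By $(1)$, it is not ordinal definable in $V$. \hfill$\Box$

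\section{Some generalizations and open problems}

Both phenomena persist in outer models, and the second applies to all grounds rather than only to $\HOD$.

\begin{theorem}
$(1)$ Let $V$, $W^0$ and $W^1$ be as in Section 3, and let $V'$ be any outer model of $V$. Then no pseudo-ground of $V'$ is contained in $W^0\cap W^1$.

$(2)$ Let $V$ be as in Section 4, and let $V'$ be an outer model of $V$ with the same $\omega_1$ and $\omega_2$. Then every ground of $V'$ contains a nonconstructible real.
\end{theorem}
\begin{proof}
$(1)$ Suppose that $Z\subseteq W^0\cap W^1$ has the $\delta$-approximation property in $V'$. By Fact \ref{jensen}, some successor cardinal $\kappa$ of $L$ has cofinality at least $\delta$ in $V'$. As in subsection 3.6, $Z$ contains every $a^\kappa_\alpha$. This contradicts Lemma \ref{intersection}.

$(2)$ Suppose that $V'$ is an extension of $Z$ by a poset of size $\mu$ in $Z$. By Fact \ref{jensen}, choose $\xi$ such that $\cf(\kappa_\xi)>\mu+\omega_1$ in $V'$. Then every club of $\kappa_\xi$ in $V'$ contains a club that belongs to $Z$. Apply this to $K_\xi$ and use Lemma \ref{real}.
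\end{proof}

Both proofs depend on having an inner model, namely $L$, that covers the universe and is contained in every other inner model. They do not apply in the presence of a supercompact cardinal, and we leave the following questions open.

\begin{question}
Suppose there is a supercompact cardinal. Do any two pseudo-grounds have a common pseudo-ground?
\end{question}

\begin{question}
Suppose there is an extendible cardinal above $\alpha$. Can one force the $\HOD$ Hypothesis while preserving the extendible cardinal, $V_\alpha$, and the collection of ordinal definable subsets of $V_\alpha$?
\end{question}

\end{document}
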